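\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{{\rm On MDS codes of dimension four over arbitrary alphabets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt

\begin{abstract}
Let $C$ be a $(q+1,q^3,q-1)_q$ MDS code, not assumed to be linear or additive, where $q\geqslant 5$ is odd. We prove that every word of length $q+1$ agrees with some codeword of $C$ in at least four coordinates. We deduce that there is no $(q+2,q^4,q-1)_q$ code. Together with known results for $q$ even, this proves the MDS conjecture in dimension four for all codes over every alphabet whose size is not divisible by $36$, and in particular over every finite field. It also lowers Bush's 1952 bound on the length of an MDS code over an alphabet of odd size from $q+k-2$ to $q+k-3$, for every $k\geqslant 4$. As consequences, the MDS conjecture for additive codes and the quantum MDS conjecture hold for minimum distance at most five, for every prime power $q$.
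\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an alphabet of $q$ symbols. A subset $C$ of $A^n$ is an $(n,|C|,d)_q$ {\em code} if the least Hamming distance between two of its elements is $d$. If $|C|=q^k$ then the Singleton bound gives $d\leqslant n-k+1$, and $C$ is an {\em MDS code} when equality holds. We call $k$ the {\em dimension} of $C$, whether or not $C$ has any algebraic structure. Listing the codewords of an MDS code as rows gives an orthogonal array of strength $k$ and index one, and every such array arises in this way.

When $q$ is a prime power, the Reed-Solomon codes are MDS codes of length $q+1$. The {\em MDS conjecture} says that one essentially cannot do better: if $k\geqslant 2$ and $d\geqslant 3$ then $n\leqslant q+1$, except that $n=q+2$ is allowed when $q=2^h$ and $k\in\{3,q-1\}$. As in the article of Ball, Gamboa and Lavrauw \cite{BGL}, we read this as a statement about all codes.

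A great deal is known for linear codes. The cases $k\leqslant 5$ are classical, see the survey \cite{BL2019}, and Ball \cite{Ball2012} settled prime fields. In recent preprints, Chen and Huang \cite{CH2026} prove the linear conjecture in even characteristic and Fan \cite{Fan2026} proves it in odd characteristic for a range of $k$ which is linear in $q$. These results depend on the arithmetic of the field.

Much less is known without linearity. Bush \cite{Bush1952} proved in 1952 that $n\leqslant q+k-1$, and that $n\leqslant q+k-2$ if $q$ is odd and $k\geqslant 3$. For $q$ {\em even} and not divisible by $36$, the bound improves to $n\leqslant q+k-3$ when $k\geqslant 4$, see Kounias and Petros \cite{KP1975}, Bruen and Silverman \cite{BS1983} and Alderson \cite{Alderson2005}. Computer classifications have confirmed the conjecture for $q\leqslant 8$, see \cite{KKO2015} and \cite{KO2016}. For {\em additive} codes, that is, subgroups of ${\mathbb F}_q^n$, it was confirmed in \cite{BGL} for $q=9$, and for $q=16$ assuming linearity over ${\mathbb F}_4$. Conditions which force an additive MDS code to be linear are given in \cite{BGL} and \cite{AB2023}.

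For $q$ odd, Bush's bound leaves open the length $q+2$ in dimension four. This is the first dimension in which his bound and the conjecture differ. To our knowledge, the literature does not exclude this length even for additive codes, where the general bound, due to Thas \cite{Thas1971}, coincides with that of Bush.

Here we close this gap. We prove in Theorem~\ref{noq2} that {\em there is no $(q+2,q^4,q-1)_q$ code for any odd $q\geqslant 5$}. Nothing is assumed about the code, and $q$ need not be a prime power. It follows that, for every prime power $q\geqslant 4$, no code of dimension four is MDS and longer than the Reed-Solomon code. The result is deduced from a stronger one, Theorem~\ref{main}, which is a sharp bound on the covering radius of MDS codes of dimension three. We do not prove the conjecture in dimension five or more, nor in dimension four when $36$ divides $q$.

The proof is elementary. A counterexample contains an affine plane in which certain codewords define ovals. We compare one fixed oval with a large family of others, counting both common points and common tangents. The two counts always have the same parity, and we can evaluate enough of their moments to show that this is impossible. The facts about ovals that we use go back to Qvist \cite{Qvist1952} and to Bagchi, Brouwer and Wilbrink \cite{BBW1991}, and are reproved in Section~\ref{ovals}. The comparison in Section~\ref{four} is the new ingredient.

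\section{Quantum MDS codes}

Let $q$ be a prime power. An $[\![n,k,d]\!]_q$ {\em stabiliser code} is a $q^k$-dimensional subspace of $({\mathbb C}^q)^{\otimes n}$, of minimum distance $d$, which is the space fixed by an abelian group of tensor products of Pauli operators. We refer to \cite{KKKS2006} for details. Its parameters satisfy $k\leqslant n-2(d-1)$, and it is a {\em stabiliser MDS code} when equality holds.

The {\em quantum MDS conjecture}, see \cite{KKKS2006} and \cite{HG2020}, predicts that a stabiliser MDS code with $d\geqslant 3$ has $n\leqslant q^2+1$, unless $q$ is even and $d=4$, when the bound is $q^2+2$. Its link with classical codes is the following consequence of \cite[Theorem 15]{KKKS2006}, see \cite[Theorem 1]{BGL}.

\begin{theorem} \label{stabiliser}
If there is an $[\![n,n-2(d-1),d]\!]_q$ stabiliser MDS code then there is an additive $(n,q^{2(d-1)},n-d+2)_{q^2}$ MDS code.
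\end{theorem}

The classical code in Theorem~\ref{stabiliser} need not be linear over ${\mathbb F}_{q^2}$. This is why results on the linear MDS conjecture do not settle the quantum one.

\section{MDS codes over an arbitrary alphabet}

Two distinct codewords of an MDS code of dimension $k$ agree in at most $k-1$ coordinates. We will use the following lemma repeatedly.

\begin{lemma} \label{count}
Let $C$ be an MDS code of dimension $k$ and let $j\leqslant k$. If we prescribe the symbols in any $j$ coordinates then exactly $q^{k-j}$ codewords carry these symbols.
\end{lemma}

\begin{proof}
The restriction of $C$ to any $k$ coordinates is injective. Since $|C|=q^k$, it is a bijection onto $A^k$.
\end{proof}

\begin{lemma} \label{shorten}
If there is an MDS code of length $n\geqslant q+k-2$ and dimension $k\geqslant 4$ over an alphabet of size $q$ then there is a $(q+2,q^4,q-1)_q$ MDS code.
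\end{lemma}

\begin{proof}
Prescribe the symbols in $k-4$ coordinates. By Lemma~\ref{count}, this selects $q^4$ codewords. Any two of them agree in at most three of the other coordinates, of which there are at least $q+2$. Keep exactly $q+2$ of these.
\end{proof}

We will quote the following bounds. The first is from \cite{Bush1952}.

\begin{theorem} \label{bush}
An MDS code of dimension $k\geqslant 2$ over an alphabet of size $q$ has length at most $q+k-1$. If $q$ is odd and $k\geqslant 3$ then it has length at most $q+k-2$.
\end{theorem}

The second combines \cite{BS1983} and \cite{Alderson2005}, see \cite[Section 1]{ABS2007}.

\begin{theorem} \label{even}
If $q\geqslant 4$ is even and not divisible by $36$ then there is no $(q+2,q^4,q-1)_q$ MDS code.
\end{theorem}

In \cite{YZ2009} this result is quoted without the hypothesis that $q$ is even, but its proof needs that hypothesis. One first extends the code to length $q+3$, which is possible if and only if $q$ is even \cite{Alderson2005}, and then shows that length $q+3$ forces $36$ to divide $q$ \cite{BS1983}.

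\section{Ovals in MDS codes of dimension three} \label{ovals}

Throughout this section $q$ is odd and $C$ is a $(q+1,q^3,q-1)_q$ MDS code, whose coordinates are labelled $1,\ldots,q,\infty$. Geometrically, $C$ is the set of circles of a Laguerre plane of order $q$, although we will not need the theory of these planes.

For any two words $u,v\in A^{q+1}$, define
$$
\mu(u,v)=|\{ i\in\{1,\ldots,q\} \ | \ u_i=v_i \}|.
$$
Note that $\mu$ ignores the coordinate $\infty$. For $a\in A$, let $C_a=\{c\in C \ | \ c_\infty=a\}$.

\begin{lemma} \label{product}
For any $a\in A$ and any words $u,v\in A^{q+1}$,
$$
\sum_{c\in C_a}\mu(u,c)\mu(v,c)=q(q-1)+q\,\mu(u,v).
$$
\end{lemma}

\begin{proof}
The sum counts the triples $(i,j,c)$ with $i,j\in\{1,\ldots,q\}$, $c\in C_a$, $c_i=u_i$ and $c_j=v_j$. By Lemma~\ref{count}, each pair with $i\neq j$ contributes one triple. A pair with $i=j$ contributes $q$ triples if $u_i=v_i$ and none otherwise.
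\end{proof}

Now fix a symbol, which we denote by $0$, and put
$$
\Pi=C_0 \quad \mathrm{and} \quad \Gamma=C\setminus \Pi.
$$
Thus, $|\Pi|=q^2$ and $|\Gamma|=q^2(q-1)$. We call the elements of $\Pi$ {\em points}. The {\em lines} are the sets
$$
L(i,a)=\{P\in\Pi \ | \ P_i=a\},
$$
where $i\in\{1,\ldots,q\}$ and $a\in A$. Each line has $q$ points, each point is on $q$ lines, and $L(i,a)$ and $L(j,b)$ meet in exactly one point if $i\neq j$. Distinct points $P$ and $Q$ already agree in the coordinate $\infty$, so $\mu(P,Q)\leqslant 1$. We say they are {\em collinear} if $\mu(P,Q)=1$. Every point is collinear with $q(q-1)$ others.

\begin{lemma} \label{verticals}
The points can be partitioned into $q$ sets of size $q$, called {\em verticals}, such that two distinct points are collinear if and only if they belong to different verticals. Every vertical meets every line in exactly one point.
\end{lemma}

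\begin{proof}
Let $P$ be a point not on the line $L$. Exactly $q-1$ of the lines through $P$ meet $L$, and they do so in distinct points. Hence, just one point of $L$ is not collinear with $P$. It follows that two points which are distinct from $P$ and not collinear with $P$ are not collinear with each other. Therefore, being equal or not collinear is an equivalence relation, and its classes have size $q^2-q(q-1)=q$. The $q$ points of a line lie in different classes, so there is one in each.
\end{proof}

The lines and the verticals together make $\Pi$ an affine plane of order $q$. In what follows, the word ``line'' never refers to a vertical. A {\em triangle} is a set of three pairwise collinear points which are not on a common line.

We say that a word $u\in A^{q+1}$ is {\em admissible} if $\mu(u,P)\leqslant 2$ for all $P\in\Pi$. Equivalently, no three of the $q$ lines $L(i,u_i)$ have a common point. Every codeword in $\Gamma$ is admissible. For an admissible word $u$, define
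$$
K(u)=\{P\in\Pi \ | \ \mu(u,P)=1\}.
$$
The observation on which everything depends is that, for $u$ admissible,
\begin{equation} \label{odd}
P\in K(u) \quad \mbox{if and only if} \quad \mu(u,P) \mbox{ is odd.}
\end{equation}

The next lemma shows that $K(u)$ is the affine part of an oval whose affine tangents are the lines $L(i,u_i)$. It is the dual of an argument of Qvist \cite{Qvist1952}.

\begin{lemma} \label{oval}
If $u$ is admissible then $|K(u)|=q$, any two points of $K(u)$ are collinear, and any three form a triangle.
\end{lemma}

\begin{proof}
The $q-1$ lines $L(j,u_j)$ with $j\neq i$ meet $L(i,u_i)$ in distinct points. So $L(i,u_i)$ contains exactly one point of $K(u)$. Since each point of $K(u)$ is on exactly one of these lines, $|K(u)|=q$.

A line $L(i,a)$ with $a\neq u_i$ is disjoint from $L(i,u_i)$ and meets each of the other lines $L(j,u_j)$ once. Hence,
$$
\sum_{P\in L(i,a)}\mu(u,P)=q-1,
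$$
which is even. By (\ref{odd}), such a line contains an even number of points of $K(u)$.

A point $P\in K(u)$ lies on $q-1$ lines of this kind, and each of them must contain a further point of $K(u)$. There are only $q-1$ further points. So each of these lines contains exactly one of them, and every further point occurs. Thus, $P$ is collinear with every other point of $K(u)$, and no line through $P$ contains three points of $K(u)$.
\end{proof}

\begin{lemma} \label{parity}
If $u$ and $v$ are admissible then
$$
|K(u)\cap K(v)|\equiv \mu(u,v) \pmod 2.
$$
\end{lemma}

\begin{proof}
Take $a=0$ in Lemma~\ref{product} and reduce modulo $2$, using (\ref{odd}) and the fact that $q$ is odd.
\end{proof}

We now count the sets $K(c)$, $c\in\Gamma$, which contain one, two or three given points.

\begin{lemma} \label{onepoint}
Let $P\in\Pi$, $i\in\{1,\ldots,q\}$ and $a\in A$. There are exactly $q-1$ codewords $c\in\Gamma$ for which $P\in K(c)$ and $c_i=a$. Consequently, there are exactly $q(q-1)$ codewords $c\in \Gamma$ for which $P\in K(c)$.
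\end{lemma}

\begin{proof}
Say that a codeword $c$ {\em touches $P$ at $j$} if $j$ is the only one of the $q+1$ coordinates in which $c$ and $P$ agree. The codewords $c\in\Gamma$ with $P\in K(c)$ are precisely those which touch $P$ at some $j\in\{1,\ldots,q\}$.

Let $j$ and $\ell$ be distinct coordinates, where $\ell=\infty$ is allowed, and let $b\neq P_\ell$ be a symbol. There are $q$ codewords with $c_j=P_j$ and $c_\ell=b$. For each of the $q-1$ remaining coordinates, exactly one of these codewords agrees with $P$ in that coordinate. None of them does so in two of the remaining coordinates, since it would then be equal to $P$. Hence, exactly one codeword touches $P$ at $j$ and has $c_\ell=b$.

If $a\neq P_i$, apply this with $\ell=i$ and $b=a$, letting $j$ run through the $q-1$ elements of $\{1,\ldots,q\}\setminus\{i\}$. If $a=P_i$, apply it with $j=i$ and $\ell=\infty$, letting $b$ run through the $q-1$ symbols other than $0$. The last assertion follows by summing over $a$.
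\end{proof}

\begin{lemma} \label{twopoints}
Two collinear points are contained in $K(c)$ for exactly $q-1$ codewords $c\in\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be collinear and let $a\neq 0$. By Lemma~\ref{product},
$$
\sum_{c\in C_a}\mu(c,P)\mu(c,Q)=q^2,
$$
which is odd. So some term is odd, and by (\ref{odd}) there is a $c\in C_a$ with $P,Q\in K(c)$. Letting $a$ vary, we obtain at least $q-1$ codewords.

There are $q^3(q-1)$ ordered pairs of collinear points. By Lemma~\ref{oval}, the sets $K(c)$, $c\in\Gamma$, contain in total
$$
q^2(q-1)\cdot q(q-1)=(q-1)\cdot q^3(q-1)
$$
such pairs, counted with multiplicity. Therefore, the lower bound $q-1$ is attained by every pair.
\end{proof}

The following lemma is a special case of the theorem of Bagchi, Brouwer and Wilbrink \cite{BBW1991} that, in a generalised quadrangle of odd order, one antiregular point forces all points to be antiregular. Their proof uses binary codes, and Pun and Wong \cite{PW2012} give a proof in terms of Laguerre planes. We give a direct count modulo $2$ for the case we need.

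\begin{lemma} \label{threepoints}
A triangle is contained in $K(c)$ for exactly one codeword $c\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\{P,Q,R\}$ be a triangle and, for $c\in C$, put
$$
F(c)=\mu(c,P)\mu(c,Q)\mu(c,R).
$$
The sum of $F(c)$ over $C$ counts the quadruples $(i,j,\ell,c)$ with $i,j,\ell\in\{1,\ldots,q\}$, $c_i=P_i$, $c_j=Q_j$ and $c_\ell=R_\ell$.

If $i$, $j$ and $\ell$ are distinct then there is one choice for $c$, which gives $q(q-1)(q-2)$ quadruples. If $i=j\neq \ell$ then $i$ must be the unique index with $P_i=Q_i$, there are $q-1$ choices for $\ell$, and there are $q$ choices for $c$. The cases $i=\ell\neq j$ and $j=\ell\neq i$ are the same. The case $i=j=\ell$ does not occur, since no line contains $P$, $Q$ and $R$. Hence,
$$
\sum_{c\in C}F(c)=q(q-1)(q-2)+3q(q-1)=q^3-q.
$$

Next we sum over $\Pi$. For a point $S$, the value of $\mu(S,P)$ is $q$ if $S=P$, is $0$ if $S$ is any other point of the vertical containing $P$, and is $1$ otherwise. The points $P$, $Q$ and $R$ are in three different verticals. So $F(S)=q$ for $S\in\{P,Q,R\}$, $F(S)=0$ for the other points of these three verticals, and $F(S)=1$ for the remaining $q(q-3)$ points. Hence,
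$$
\sum_{S\in\Pi}F(S)=3q+q(q-3)=q^2.
$$
The sum of $F(c)$ over $\Gamma$ is therefore $q^3-q^2-q$, which is odd. By (\ref{odd}), there is at least one $c\in\Gamma$ with $P,Q,R\in K(c)$.

To see that there is only one, we count ordered triangles. Given one of the $q^3(q-1)$ ordered pairs of collinear points, there are $q(q-2)$ points collinear with both, and $q-2$ of these are on the line joining the pair. So there are $q^3(q-1)^2(q-2)$ ordered triangles. By Lemma~\ref{oval}, the sets $K(c)$, $c\in \Gamma$, contain in total
$$
q^2(q-1)\cdot q(q-1)(q-2)
$$
ordered triangles, counted with multiplicity. The two numbers are equal, so no triangle is covered twice.
\end{proof}

\section{MDS codes of dimension four over alphabets of odd size} \label{four}

We will combine the counts of the previous section by summing a polynomial inequality. This is a standard device in design theory, see for example Cameron and Soicher \cite{CS2007}. The inequality we need involves two variables, linked by a parity condition.

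\begin{lemma} \label{inequality}
Let $x\geqslant 0$ and $s\in\{0,1,2,3\}$ be integers with $x\equiv s \pmod 2$. Then
$$
x(x-2)(x-4)+3sx\geqslant
\left\{
\begin{array}{rl}
0 & \mbox{if } s\in\{0,2\},\\
6 & \mbox{if } s=1,\\
12 & \mbox{if } s=3.
\end{array}
\right.
$$
\end{lemma}

\begin{proof}
If $s$ is even then $x$ is even, so both $x(x-2)(x-4)$ and $3sx$ are non-negative. If $s$ is odd then $x\geqslant 1$. For $s=1$ the left-hand side is
$$
6+(x-1)(x-2)(x-3),
$$
and for $s=3$ it exceeds this by $6x\geqslant 6$.
\end{proof}

The {\em covering radius} of a code $C\subseteq A^n$ is the least $\rho$ such that every word of $A^n$ is within distance $\rho$ of a codeword. We can now prove our main theorem.

\begin{theorem} \label{main}
Let $q\geqslant 5$ be odd and let $C$ be a $(q+1,q^3,q-1)_q$ MDS code. Then every word of $A^{q+1}$ agrees with some codeword of $C$ in at least four coordinates. In other words, $C$ has covering radius at most $q-3$.
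\end{theorem}

\begin{proof}
Suppose that the word $w$ agrees with each codeword in at most three coordinates. We use the notation of Section~\ref{ovals}, taking the fixed symbol $0$ to be $w_\infty$. Every point of $\Pi$ agrees with $w$ in the coordinate $\infty$, so $w$ is admissible.

For $c\in\Gamma$, define
$$
s(c)=\mu(c,w) \quad \mathrm{and} \quad x(c)=|K(c)\cap K(w)|.
$$
Thus, $s(c)$ is the number of common tangents of the two ovals and $x(c)$ is the number of their common points. By assumption $s(c)\leqslant 3$, and by Lemma~\ref{parity},
\begin{equation} \label{cong}
x(c)\equiv s(c) \pmod 2.
\end{equation}
In the following, all sums are over $c\in\Gamma$, we write $s$ and $x$ for $s(c)$ and $x(c)$, and we put $E=q(q-1)$.

We first determine the distribution of $s$. By Lemma~\ref{count}, there are $q(q-1)$ codewords in $\Gamma$ which agree with $w$ in one given coordinate from $\{1,\ldots,q\}$, and there are $q-1$ which agree with $w$ in two given coordinates. Exactly one codeword of $C$ agrees with $w$ in three given coordinates from $\{1,\ldots,q\}$, and it belongs to $\Gamma$ because $w$ is admissible. Therefore,
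$$
\sum s=qE, \qquad \sum s(s-1)=(q-1)E, \qquad \sum s(s-1)(s-2)=(q-2)E.
$$
Let $n_j$ denote the number of $c\in\Gamma$ with $s(c)=j$. Since $s\leqslant 3$, these equations read
$$
n_1+2n_2+3n_3=qE, \qquad 2n_2+6n_3=(q-1)E, \qquad 6n_3=(q-2)E,
$$
from which
\begin{equation} \label{nj}
n_1=\tfrac{1}{2}qE \quad \mathrm{and} \quad n_3=\tfrac{1}{6}(q-2)E.
\end{equation}

Next we consider $x$. By Lemma~\ref{oval}, the set $K(w)$ has $q$ points, its $q(q-1)$ ordered pairs are collinear pairs, and its $q(q-1)(q-2)$ ordered triples are triangles. Lemmas~\ref{onepoint}, \ref{twopoints} and \ref{threepoints} give, respectively,
$$
\sum x=qE, \qquad \sum x(x-1)=(q-1)E, \qquad \sum x(x-1)(x-2)=(q-2)E.
$$
Using the identity
$$
x(x-2)(x-4)=x(x-1)(x-2)-3x(x-1)+3x,
$$
we obtain
\begin{equation} \label{cubic}
\sum x(x-2)(x-4)=(q+1)E.
\end{equation}

The sum of $sx$ counts the triples $(P,i,c)$ with $P\in K(w)$, $i\in\{1,\ldots,q\}$ and $c\in\Gamma$, such that $P\in K(c)$ and $c_i=w_i$. By Lemma~\ref{onepoint}, each of the $q^2$ pairs $(P,i)$ is in $q-1$ such triples. Hence,
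\begin{equation} \label{mixed}
\sum sx=qE.
\end{equation}

By (\ref{cong}), Lemma~\ref{inequality} applies to every $c\in\Gamma$. Summing over $\Gamma$, and substituting (\ref{nj}), (\ref{cubic}) and (\ref{mixed}), gives
$$
(4q+1)E=\sum \big( x(x-2)(x-4)+3sx \big) \geqslant 6n_1+12n_3=(5q-4)E.
$$
Therefore, $q\leqslant 5$.

It remains to exclude $q=5$. The only affine plane of order $5$ is $\mathrm{AG}(2,5)$, see \cite[Section 3.2]{Dembowski}. So we can give $\Pi$ coordinates $X,Y$ in which the verticals have the equations $X=\mathrm{constant}$. For an admissible word $u$, the five lines $L(i,u_i)$ have the equations
$$
Y=tX+g_u(t), \quad t\in{\mathbb F}_5,
$$
for some function $g_u$. No three of them are concurrent, so the points $(t:g_u(t):1)$ and $(0:1:0)$ form an oval of $\mathrm{PG}(2,5)$. By Segre's theorem \cite{Segre1955}, an oval of a Desarguesian plane of odd order is a conic. This conic touches the line at infinity in $(0:1:0)$, so $g_u$ is given by a quadratic polynomial. Now $s(c)$ is the number of zeros of $g_c-g_w$, which is either $5$ or at most $2$. This contradicts $n_3>0$ in (\ref{nj}).
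\end{proof}

The bound in Theorem~\ref{main} cannot be improved. The Reed-Solomon code of dimension three consists of the evaluations of the binary quadratic forms $f$ at fixed representatives of the points of $\mathrm{PG}(1,q)$. Let $g$ be an irreducible quadratic form and let $h$ be a quartic form not divisible by $g$. Since $h-fg$ is never the zero form, the word obtained by evaluating $h/g$ agrees with each codeword in at most four coordinates.

\begin{theorem} \label{noq2}
If $q\geqslant 5$ is odd then there is no $(q+2,q^4,q-1)_q$ MDS code. Equivalently, an orthogonal array of strength four and index one on $q$ symbols has at most $q+1$ columns.
\end{theorem}

\begin{proof}
Suppose that $D$ is such a code and fix a symbol $a$. Take the codewords of $D$ whose last coordinate is $a$ and delete this coordinate. By Lemma~\ref{count}, the result is a $(q+1,q^3,q-1)_q$ MDS code $C$. Now take a codeword of $D$ whose last coordinate is not $a$, and let $w$ consist of its first $q+1$ coordinates. Two distinct codewords of $D$ agree in at most three coordinates, so $w$ agrees with each codeword of $C$ in at most three coordinates. This contradicts Theorem~\ref{main}.
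\end{proof}

\section{The MDS conjecture and its quantum analogue}

We begin with codes on which no structure is imposed.

\begin{theorem} \label{bound}
Suppose that $q\geqslant 4$ is not divisible by $36$. An MDS code of dimension $k\geqslant 4$ over an alphabet of size $q$ has length
$$
n\leqslant q+k-3.
$$
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{shorten}, there is a $(q+2,q^4,q-1)_q$ MDS code. This contradicts Theorem~\ref{noq2} if $q$ is odd and Theorem~\ref{even} if $q$ is even.
\end{proof}

\begin{theorem} \label{dimfour}
The MDS conjecture holds for all codes of dimension four over an alphabet whose size $q$ is not divisible by $36$. If $q\geqslant 4$ is a prime power then the greatest length of an MDS code of dimension four over an alphabet of size $q$ is exactly $q+1$.
\end{theorem}

\begin{proof}
For $q\geqslant 4$, the upper bound is the case $k=4$ of Theorem~\ref{bound}, and the Reed-Solomon code attains it when $q$ is a prime power. For $q\leqslant 3$, Theorem~\ref{bush} gives $n\leqslant 5$, so there is no MDS code of dimension four with $d\geqslant 3$.
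\end{proof}

For additive codes we can also dualise. By \cite[Theorem 9]{BGL}, the dual of an additive MDS code of length $n$ and dimension $k$ is an additive MDS code of length $n$ and dimension $n-k$.

\begin{theorem} \label{additive}
For every prime power $q$, the MDS conjecture holds for additive codes over ${\mathbb F}_q$ of dimension at most four, and for additive codes over ${\mathbb F}_q$ of minimum distance at most five.
\end{theorem}

\begin{proof}
Let $C$ be an additive MDS code with $k\geqslant 2$ and $d\geqslant 3$. If $k\in\{2,3\}$ then the claim is Theorem~\ref{bush}, and if $k=4$ then it is Theorem~\ref{dimfour}.

If $d\leqslant 5$ then the dual code has dimension $d-1\in\{2,3,4\}$ and minimum distance $k+1\geqslant 3$. By what we have just shown, either $n\leqslant q+1$, or $q$ is even, $d-1=3$ and $n=q+2$. In the latter case $k=q-1$, which is one of the exceptions that the conjecture allows.
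\end{proof}

Theorem~\ref{additive} has a geometric form. Additive MDS codes correspond to sets of $(h-1)$-dimensional subspaces of $\mathrm{PG}(kh-1,q)$ any $k$ of which span the whole space, see \cite[Theorem 7]{BGL}. For $k=4$ and $q^h\geqslant 4$, we conclude that the largest such set has exactly $q^h+1$ elements.

\begin{theorem} \label{quantum}
For every prime power $q$, the quantum MDS conjecture holds for $d\leqslant 5$. Moreover, an $[\![n,n-2(d-1),d]\!]_q$ stabiliser MDS code with $d\geqslant 5$ satisfies
$$
n\leqslant q^2+d-4.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{stabiliser}, there is an MDS code of length $n$ and dimension $d-1$ over an alphabet of size $q^2$. For $d\in\{3,4\}$, Theorem~\ref{bush} gives the conjectured bounds. For $d\geqslant 5$ we apply Theorem~\ref{bound}, noting that $q^2\geqslant 4$ and that $36$ does not divide a prime power. For $d=5$, the resulting bound is $q^2+1$.
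\end{proof}

\section{Conclusions and further work}

The question raised in \cite{BGL} is whether giving up linearity can produce longer MDS codes. In dimension four, and for every prime power $q$, we have shown that it cannot, even if additivity is given up as well.

The alphabets whose size is divisible by $36$ remain. By Lemma~\ref{verticals}, whose proof does not use the parity of $q$, a $(q+2,q^4,q-1)_q$ MDS code contains an affine plane of order $q$. So a counterexample in dimension four would also provide a projective plane whose order is not a prime power.

The next case is that of a $(q+2,q^5,q-2)_q$ code. Prescribing two coordinates leaves a code of dimension three and length $q$, rather than $q+1$. For such a code, the set corresponding to $K(c)$ has two points on each of its tangents. Parity arguments still apply, but the averages in Lemmas~\ref{twopoints} and \ref{threepoints} become larger than the lower bounds that parity provides, so the counts are no longer forced. A natural first step would be to decide whether, for large odd $q$, every $(q,q^3,q-2)_q$ MDS code extends to one of length $q+1$.

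Finally, the proof of Theorem~\ref{additive} for minimum distance five relies on duality. It would be interesting to know whether an unrestricted $(q+2,q^{q-2},5)_q$ code can exist for some odd $q\geqslant 5$.

\end{document}
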